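\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Reflection groups and equivariant monodromy]{Complex reflection groups and equivariant monodromy of isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

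\begin{abstract}
Let $W$ be an irreducible finite complex reflection group other than the five groups $G_7,G_{11},G_{13},G_{15},G_{19}$ of rank two. We construct a polynomial with an isolated critical point and a finite group of symmetries whose equivariant monodromy group, on one isotypic part of the vanishing cohomology, is $W$. This solves the monodromy form of Arnold's problem on Shephard--Todd groups in every rank other than two. For well-generated $W$ the polynomial is invariant, and a period map identifies the discriminant of this isotypic part with that of $W$, up to a smooth factor. We also determine the groups of rank at least three whose discriminant is the full discriminant of an invariant singularity.
\end{abstract}
\maketitle

\section{Introduction}
A function germ $F$ with an isolated critical point has a monodromy group, which acts on the homology of its Milnor fibre. For the simple singularities in an odd number of variables one obtains the Weyl groups of types $A$, $D$, $E$ \cite{A72}. If a finite group $G$ preserves $F$ up to scalars, one may allow only the deformations with the same symmetry. The resulting monodromy commutes with $G$, so it gives a linear group $\Gamma(F,G,\rho)$ for each irreducible representation $\rho$ of $G$. The Weyl groups of types $B$, $C$, $F$ arise in this way from involutions \cite{A78}.

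In 1974 Arnold asked for the role of the complex reflection groups of Shephard and Todd in singularity theory \cite[Problem~1974-5]{A04}. The question has mostly been studied in the following form: \emph{which of these groups are equivariant monodromy groups?} Goryunov \cite{Go99,Go01} used cyclic symmetries to realize the series $G(m,1,n)$ and several exceptional groups, among them $G_{25}$, $G_{26}$ and $G_{32}$. Goryunov--Baines \cite{GB00} added $G(2m,2,n)$, $G_9$ and $G_{31}$, and Slodowy \cite{Sl01} related such examples to Springer's regular elements. As far as we know, no realization of this kind was known for $G(m,p,n)$ with $p,n\ge3$, or for $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$ and $G_{34}$.

We allow non-abelian symmetries, and use one formula for all groups. If $f_1,\dots,f_n$ are the basic invariants of a well-generated reflection group, with $f_n$ of highest degree, the formula is
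\begin{equation}\label{eq:F}
F(x,y)=f_n(x)+\sum_{j=1}^{n-1}y_jf_j(x)+p(y),
\end{equation}
where $p$ is a general polynomial of high order with the appropriate symmetry.

\begin{theorem*}[Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Every irreducible finite complex reflection group other than $G_7,G_{11},G_{13},G_{15},G_{19}$ is an equivariant monodromy group $\Gamma(F,G,\rho)$ of an isolated critical point.

If $W\subset\GL(V)$ is well-generated, one can take $G=W$, $\rho=V$ and $F$ invariant. The corresponding local system is then the pull-back of the tautological local system on $V^\reg/W$ under a submersion from the base of a versal deformation to $V/W$.
\end{theorem*}

We do not decide the five excluded groups. In the classical examples the base of the miniversal deformation, with its full discriminant, is itself the orbit space. Our base is larger, and its discriminant has further components along which the isotypic part is unramified. Theorem~\ref{thm:full} shows that this is unavoidable for invariant functions: in rank at least three, the stronger property holds only for the groups found by Arnold and Goryunov.

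\begin{remark}
Reflection groups have also been related to singularities in other ways. The finite Coxeter groups appear as monodromy groups in the work of Varchenko--Chmutov \cite{VC84}, and in Givental's theory of singular Lagrangian maps \cite{Gi88}. Sekiguchi \cite{Se23} attaches special families of surfaces to $G_{27}$, $G_{33}$ and $G_{34}$. The differential equations of the tautological local system were studied by Kato--Mano--Sekiguchi \cite{KMS}.
\end{remark}

\section{Notation and terminology}\label{sec:notation}
Homology and cohomology have complex coefficients. General references for this section are \cite[Chapter~6]{OT} and \cite{LT}.

Let $W\subset\GL(V)$ be an irreducible finite complex reflection group of rank $n=\dim V$. Choose basic invariants $f_1,\dots,f_n$ of degrees $d_1\le\dots\le d_n=:h$. They define the quotient map $f\colon V\to T:=\CC^n$. We write $t=(t',t_n)$ for points of $T$, and put
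\[
f'=(f_1,\dots,f_{n-1}),\quad df'=df_1\wedge\dots\wedge df_{n-1},\quad df=df'\wedge df_n,\quad O_t=f^{-1}(t).
\]

The module $\Theta$ of $W$-equivariant polynomial maps $V\to V$ is free over $R=\CC[f_1,\dots,f_n]$. Let $\theta_1,\dots,\theta_n$ be a homogeneous basis, viewed as vector fields, and let $A(t)=(\theta_k(f_l))_{l,k}$. Then $\Delta=\det A$ is a reduced equation for the image of the mirrors. The group $W$ acts freely on the complement $V^\reg$ of the mirrors, with quotient $T^\circ=\{\Delta\neq0\}$.

The conjugacy classes of stabilizers $W_x$ divide $T$ into finitely many smooth strata. The tangent space $I_t$ to the stratum through $t=f(x)$ is the image of the differential of $f$ at $x$. It is also the image of $A(t)$, and its dimension is $\dim V^{W_x}$.

\begin{definition}
The \emph{tautological local system} $\cL$ on $T^\circ$ has fibres
\[
\cL_t=\Hom_W(\CC[O_t],V).
\]
Evaluation at a point of $O_t$ identifies $\cL_t$ with $V$, and the monodromy group of $\cL$ with $W$.
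\end{definition}

The group $W$ is \emph{well-generated} if it is generated by $n$ reflections. The irreducible groups without this property are $G(de,e,n)$ with $d,e,n\ge2$, and
\[
G_7,\ G_{11},\ G_{12},\ G_{13},\ G_{15},\ G_{19},\ G_{22},\ G_{31}.
\]

\begin{definition}
A \emph{regular pair} $(W,g)$ consists of an irreducible well-generated group $W\subset\GL(V)$ of rank at least two, and an element $g\in\GL(V)$ of finite order which normalizes $W$ and fixes a vector of $V^\reg$. We denote by $W^g$ the centralizer of $g$ in $W$, acting on the fixed space $V^g$.
\end{definition}

For a regular pair we always choose the $f_j$ to be eigenvectors of $g$. Springer \cite[Theorems~4.2 and~6.4]{Sp74} proved that $W^g$ acts faithfully on $V^g$ as a reflection group. Its basic invariants are the restrictions of those $f_j$ which are fixed by $g$.

\begin{proposition}\label{prop:list}
Every irreducible finite complex reflection group of rank at least two, other than $G_7,G_{11},G_{13},G_{15},G_{19}$, is $W^g$ for some regular pair $(W,g)$.
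\end{proposition}
\begin{proof}
For a well-generated group take $g=1$. The groups $G_{31}$, $G_{22}$ and $G_{12}$ are the centralizers for the regular eigenvalue $\sqrt{-1}$ in types $E_8$, $H_4$ and ${}^2F_4$ \cite[Sections~5 and~6]{Sp74}. Here $g$ is the regular element divided by that eigenvalue.

To obtain $G(de,e,r)$ with $d,e,r\ge2$, let $W=G(e,e,dr)$ and $\zeta=\exp(2\pi\sqrt{-1}/de)$. Let $g$ act on each summand of $(\CC^d)^r$ by
\[
(z_1,\dots,z_d)\longmapsto\zeta\cdot(\zeta^{-d}z_d,z_1,\dots,z_{d-1}).
\]
Then $g$ normalizes $W$. The space $V^g$ consists of the vectors with blocks $a_i(1,\zeta,\dots,\zeta^{d-1})$, $1\le i\le r$, and a general one is regular. Up to scalars, the nonzero restrictions of the standard basic invariants are $(a_1\cdots a_r)^d$ and the first $r-1$ elementary symmetric functions of the $a_i^{de}$. These are the basic invariants of $G(de,e,r)$.
\end{proof}

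We shall use \emph{Zariski's lemma} in the following form. Consider a hypersurface in $B'\times\DD$ given by a monic polynomial in the last variable, all of whose roots lie in $\DD$. Here $B'$ is a ball or an affine space, and $\DD$ is a disc or a line. Then the fundamental group of the complement is generated by that of any fibre $\{b'\}\times\DD$, with the roots removed, in which the number of distinct roots is maximal.

\section{Equivariant monodromy group}\label{sec:monodromy}
We use the setting of \cite{GK09}, with an arbitrary finite group in place of a cyclic one. Let $G\subset\GL_N(\CC)$ be finite, $N\ge2$, and let $\chi$ be a character of $G$. A function $F$ is \emph{$\chi$-invariant} if $F\circ\gamma=\chi(\gamma)F$ for all $\gamma\in G$.

Let $F\colon(\CC^N,0)\to(\CC,0)$ be a $\chi$-invariant germ with an isolated critical point. Denote its local Jacobian algebra by $\Jac(F)$, and put
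\[
\Omega_F=\Omega^N/dF\wedge\Omega^{N-1}.
\]
Choose a finite-dimensional space of $\chi$-invariant polynomials which maps onto the $\chi$-invariant part of $\Jac(F)$, and let $B$ be a small neighbourhood of $0$ in it. The family $F_b=F+b$, $b\in B$, is a \emph{versal deformation}. It is \emph{miniversal} if the map is bijective. Fix an open $G$-stable Milnor ball $\BB$, and put
\[
X_b=\BB\cap\{F_b=0\},\qquad \Sigma=\{b\in B\mid X_b\text{ is singular}\}.
\]
The germ $F$ is \emph{smoothable} if $\Sigma\ne B$. This is automatic for $\chi=1$.

\begin{definition}
Let $F$ be smoothable and let $\rho$ be an irreducible representation of $G$. The \emph{equivariant monodromy group} $\Gamma(F,G,\rho)$ is the monodromy group of the local system $\cH_\rho$ on $B\setminus\Sigma$ with fibres $\Hom_G(H_{N-1}(X_b),\rho)$.
\end{definition}

By versality this linear group does not depend on the choice of $B$.

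For the rest of the section let $\chi=1$. We assume that $B$ contains the constants, and write $B=B'\times\DD$ and $F_b=F_{b'}-s$, with all critical values of $F_{b'}$ in the disc $\DD$. Wall's theorem \cite{Wa80} states that $H^{N-1}(X_b)\cong\Omega_F$ as $G$-modules for $b\notin\Sigma$. Hence $\cH_\rho$ has rank
\[
\mu_\rho=\dim(\Omega_F\otimes\rho)^G.
\]
The sums $\bigoplus_q\Omega_{F_{b'},q}$ over the critical points $q\in\BB$ form a $G$-vector bundle on $B'$. Tensoring with $\rho$ and taking invariants gives a bundle of rank $\mu_\rho$. Let $D_\rho(b',s)$ be the characteristic polynomial of multiplication by $F_{b'}$ on this bundle. It is a Weierstrass polynomial of degree $\mu_\rho$ in $s$, and its zero set $\Sigma_\rho$ lies in $\Sigma$.

\begin{proposition}\label{prop:extend}
The local system $\cH_\rho$ extends to $B\setminus\Sigma_\rho$, with fibres $\Hom_G(H_N(\BB\setminus X_b),\rho)$. Parallel transport is given locally by keeping cycles of $\BB\setminus X_b$ fixed.
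\end{proposition}
\begin{proof}
Alexander duality gives $H_N(\BB\setminus X_b)\cong H_c^{N-1}(X_b)$. For smooth $X_b$ this is $H_{N-1}(X_b)$, through the tube map.

Let $b\in B$ and let $c\notin\Sigma$ be close to $b$. For each singular point $q$ of $X_b$, let $M_q\subset X_c$ be its Milnor fibre. The specialization sequence reads
\begin{equation}\label{eq:sp}
0\longrightarrow H_N(\BB\setminus X_b)\longrightarrow H_N(\BB\setminus X_c)\longrightarrow\bigoplus_qH^{N-1}(M_q).
\end{equation}
The first map regards a cycle disjoint from $X_b$ as a cycle disjoint from $X_c$. By Wall's theorem for the stabilizers, the last term is isomorphic to $\bigoplus_q\Omega_{F_b,q}$. If $D_\rho(b)\ne0$, it does not contain $\rho^*$. It is defined over the real numbers, so it does not contain $\rho$ either. The first map is therefore an isomorphism on $\rho$-isotypic parts.
\end{proof}

\begin{remark}\label{rem:necessary}
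Suppose that $D_\rho$ is reduced. By Zariski's lemma and \eqref{eq:sp}, the group $\Gamma(F,G,\rho)$ is generated by $\mu_\rho$ operators, each differing from the identity in rank at most one. A finite group arising in this way is thus well-generated. This is why we use nontrivial characters $\chi$ for the other groups.
\end{remark}

\section{Bessis' description of the discriminant}\label{sec:bessis}
From here until the end of Section~\ref{sec:results}, $(W,g)$ is a regular pair. We use the following properties of well-generated groups, due to Orlik--Solomon \cite{OS80} and Bessis \cite[Theorem~2.4]{Be15}.
\begin{itemize}
\item We have $d_{n-1}<h$, and the $\theta_k$ can be numbered so that their polynomial degrees are $h-d_k+1$.
\item We have $A(t)=t_nA_1(t')+A_0(t')$, where $\det A_1$ is a nonzero constant. After scaling, $\Delta$ is therefore monic of degree $n$ in $t_n$.
\end{itemize}
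For $t'\in\CC^{n-1}$ consider the curve $C_{t'}=\{x\in V\mid f'(x)=t'\}$. The first two parts of the next lemma are essentially contained in \cite{Be15}.

\begin{lemma}\label{lem:lines}
\begin{enumerate}
\item For general $t'$ the curve $C_{t'}$ is smooth and connected.
\item For every $t$, the multiplicity of $t_n$ as a root of $\Delta(t',\cdot)$ is $n-\dim I_t$.
\item For every $t'$, the $W$-module $H_c^*(C_{t'})$ contains neither $V$ nor $V^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For general $t'$ the line $\{t'\}\times\CC$ meets the discriminant transversally at $n$ points of the codimension one strata. By Zariski's lemma, a system of simple loops around these points gives reflections $r_1,\dots,r_n$ which generate $W$. Thus $C_{t'}$ is connected. It is smooth by Sard's theorem. This proves (1).

Since $V$ is irreducible, the root lines $(r_i-1)V$ are linearly independent. Consequently the monodromy $c=r_1\cdots r_n$ along a large circle has no nonzero fixed vector. Indeed, if $cv=v$, then $r_1^{-1}v-v=r_2\cdots r_nv-v$ lies both in the first root line and in the span of the others. So $r_1v=v$. By induction all $r_i$ fix $v$, and $v=0$.

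Let $t=f(x)$ correspond to a root of multiplicity $m$. On a nearby general line this root splits into $m$ simple roots. Choose the loops around them to follow a common path into a small neighbourhood of $t$. The corresponding $m$ reflections then lie in one conjugate of $W_x$. Their root lines are independent, so $n-\dim I_t\ge m$. Conversely, the corank of $A(t)$ is at most the order of vanishing of $\det A$ along the line. This proves (2).

The space $(H^i_c(C_{t'})\otimes V)^W$ is the compactly supported cohomology of a constructible sheaf on the line with stalks $V^{W_x}$. By (2) its Euler characteristic is $n-\sum m=0$, where the sum runs over the roots. It vanishes for $i=0$, since $C_{t'}$ has no compact component. For $i=2$ it is the space of coinvariants of the monodromy on the punctured line. This is zero, because a large circle acts by a conjugate of $c$. So it also vanishes for $i=1$. As $H^*_c(C_{t'})$ is defined over the real numbers, (3) follows.
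\end{proof}

Let $\Omega_V^\bullet$ denote the polynomial differential forms on $V$, and put $M=(\Omega_V^n\otimes V)^W$. We also write $x$ for the identity map of $V$. Wedge product with $dx$ is an equivariant isomorphism $\Omega_V^{n-1}\to\Omega_V^n\otimes V$. By Solomon's theorem \cite{So63}, the invariant forms are the exterior algebra over $R$ on $df_1,\dots,df_n$. Hence $M$ has the $R$-basis
\[
\omega_l=(-1)^{l-1}dx\wedge df_1\wedge\dots\wedge\widehat{df_l}\wedge\dots\wedge df_n=\frac{\partial x}{\partial f_l}\,df,\qquad 1\le l\le n.
\]
The next lemma is a form of the basic property of K.~Saito's primitive derivation \cite{Sa93}. For well-generated groups see \cite{ARSY} and \cite{RS19}.

\begin{lemma}\label{lem:primitive}
The map $\Theta\to M$, $\vartheta\mapsto d\vartheta\wedge df'$, is bijective.
\end{lemma}
\begin{proof}
If $d\vartheta\wedge df'=0$, then $\vartheta$ is constant on a general curve $C_{t'}$ by Lemma~\ref{lem:lines}(1). Its value is fixed by $W$, so $\vartheta=0$.

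Give $x$ and $dx$ degree one. The map is homogeneous, and both $d\theta_k\wedge df'$ and $\omega_k$ have degree $1-d_k+\sum_jd_j$. The two modules are free over $R$, so corresponding graded pieces have the same dimension.
\end{proof}

Put $G=\langle W,g\rangle\subset\GL(V)$. Define characters of $G$ by $f_j\circ\gamma=\epsilon_j(\gamma)f_j$, and set $\chi=\epsilon_n$. The group $G$ acts diagonally on $T$ through the $\epsilon_j$.

\begin{lemma}\label{lem:eigen}
Let $\gamma$ be a power of $g$ and let $t\in T^\gamma$. The eigenvalues $1$ and $\chi(\gamma)$ of $\gamma$ have the same multiplicity on $I_t$. They also have the same multiplicity on $T$.
\end{lemma}
\begin{proof}
Consider $U(t)=A(t)A_1(t')^{-1}=t_n+A_0(t')A_1(t')^{-1}$. A change of the homogeneous basis $(\theta_k)$ multiplies $A$ on the right by a matrix whose entries have degree less than $h$. These entries do not involve $t_n$, so $U$ is unchanged.

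The matrix $\gamma A(\gamma^{-1}t)$ belongs to the basis transformed by $\gamma$, and its coefficient of $t_n$ is $\chi(\gamma)^{-1}\gamma A_1(\gamma^{-1}t')$. At a fixed point $t$ we get
\[
U(t)\gamma=\chi(\gamma)\,\gamma\, U(t).
\]
By Lemma~\ref{lem:lines}(2), the eigenvalue $0$ of $U(t)$ has equal algebraic and geometric multiplicities. So $U(t)$ is invertible on its image $I_t$. It maps the $\chi(\gamma)$-eigenspace of $\gamma$ in $I_t$ onto the $1$-eigenspace.

For the last claim take $t=f(v)$ with $v\in V^g\cap V^\reg$, so that $I_t=T$.
\end{proof}

\section{Results}\label{sec:results}
Let $G$ act diagonally on $Y=\CC^{n-1}$ through the characters $\chi\epsilon_j^{-1}$, $j<n$. In particular $W$ acts trivially on $Y$. Put $N=2n-1=\dim(V\oplus Y)$. The polynomial
\[
F^0(x,y)=f_n(x)+\sum_{j<n}y_jf_j(x)
\]
is $\chi$-invariant. It is a Cayley polynomial of the basic invariants.

Let $\cP$ be the space of $\chi$-invariant polynomials on $Y$ of order greater than $h$ at the origin, and of degree at most a large fixed bound. We choose the bound so that, at each $y\ne0$, every $1$-jet which is $\chi$-invariant under the stabilizer of $y$ comes from $\cP$. This is possible by interpolating on the orbit of $y$ and at the origin, and then averaging.

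For $p\in\cP$ let $F=F^0+p$, as in \eqref{eq:F}. For $t\in T$ put
\[
F^0_t=F^0-t_n-\sum_{j<n}t_jy_j,\qquad F_t=F_t^0+p.
\]
These polynomials are $W$-invariant, and they are $\chi$-invariant for $t\in T^g$.

When $F$ has an isolated critical point, $B$ will denote the base of a versal deformation of $F$ as a $W$-invariant germ. We take it in a $G$-stable space of polynomials containing $1,y_1,\dots,y_{n-1}$. Thus $(T,0)\subset B$, with $s=t_n$. We write $\cH$ and $D$ for the local system $\cH_V$ and the polynomial $D_V$ of this deformation.

\begin{theorem}\label{thm:main}
Let $(W,g)$ be a regular pair and let $p\in\cP$ be general.
\begin{enumerate}
\item The polynomial $F$ has an isolated critical point at the origin. It is smoothable as a $\chi$-invariant germ for the group $G$.
\item The linear group $\Gamma(F,G,V)$ is $W^g\subset\GL(V^g)$.
\item There is a submersion $\phi\colon(B,0)\to(T,0)$ such that $D$ is $\Delta\circ\phi$ times a unit, and $\cH\cong\phi^*\cL$.
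\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Every irreducible finite complex reflection group other than $G_7,G_{11},G_{13},G_{15},G_{19}$ is an equivariant monodromy group of an isolated critical point. For a well-generated group the function can be taken invariant.
\end{corollary}

The corollary follows from Proposition~\ref{prop:list}. In rank one we use $x^m+w_1^2+w_2^2$, with the $m$-th roots of unity acting on $x$. As an example of the theorem, the dihedral group $I_2(m)$ is obtained from the cusp singularity $x_1^m+x_2^m+yx_1x_2+p(y)$.

Give $x$, $y_j$ and $t_j$ the weights $1$, $h-d_j$ and $d_j$, all of which are positive. We write $\lambda\cdot$ for the corresponding scaling by $\lambda>0$. The polynomial $F^0_t$ is homogeneous of weight $h$ in $(x,y,t)$, while all terms of $p$ have larger weight. Hence
\begin{equation}\label{eq:scale}
\lambda^{-h}F_{\lambda\cdot t}\bigl(\lambda\cdot(x,y)\bigr)\longrightarrow F^0_t(x,y)\qquad(\lambda\to0),
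\end{equation}
uniformly on compact sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemma~\ref{lem:isolated}, and part (3) is proved in Section~\ref{sec:period}. Part (2) rests on the following comparison.

\begin{proposition}\label{prop:compare}
The local system $\cH$ has rank $n$, and $D|_T$ equals $\Delta$ plus terms of weight greater than $nh$. For each $t\in T^\circ$ and all sufficiently small $\lambda$ there are isomorphisms
\[
\iota_{t,\lambda}\colon\cH_{\lambda\cdot t}\longrightarrow\cL_t
\]
with the following properties.
\begin{enumerate}
\item[(a)] They are compatible with parallel transport in $\lambda$.
\item[(b)] For any path in $T^\circ$ and all sufficiently small $\lambda$, they identify the transport of $\cH$ along the scaled path with the transport of $\cL$ along the path.
\item[(c)] If $t\in T^g$, they commute with the action of $g$.
\end{enumerate}
\end{proposition}
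\begin{proof}
The first sentence is Lemma~\ref{lem:critical} in Section~\ref{sec:jacobian}. The rest is Lemma~\ref{lem:transfer} in Section~\ref{sec:cycles}.
\end{proof}

Take a general $t'$ and a system of simple loops around the $n$ roots of $\Delta(t',\cdot)$. After rescaling, the $n$ roots of $D(\lambda\cdot t',\cdot)$ converge to these roots. By Zariski's lemma, the scaled loops generate $\pi_1(B\setminus\Sigma_V)$ for small $\lambda$. By (b), the monodromy group of $\cH$ is therefore that of $\cL$, namely $W$. Using (b) along a connecting path, we see that $\iota_{t,\lambda}$ identifies the two monodromy groups for every $t\in T^\circ$ and small $\lambda$.

Now choose $v\in V^g\cap V^\reg$ and let $t=f(v)$. Identify $\cH_{\lambda\cdot t}$ with $V$ by $\iota_{t,\lambda}$ and evaluation at $v$. By (c), the natural action of $g$ on this fibre becomes its given action on $V$.

The $\chi$-invariant part $B^\chi\subset B$ is the base of a versal deformation for $(G,\chi)$. Let $\Gamma\subset W$ be the monodromy group of $\cH$ over $B^\chi\setminus\Sigma_V$. The element $g$ acts on this restricted local system, so $\Gamma\subset W^g$. Conversely, let $w\in W^g$. Join $v$ to $wv$ in the connected space $V^g\cap V^\reg$. The image of this path is a loop in $T^g\cap T^\circ$, and its scaled copies lie in $B^\chi$. So $w\in\Gamma$ by (b). Hence $\Gamma=W^g$.

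By part (1), $\Sigma\cap B^\chi$ is a proper analytic subset of $B^\chi$, so removing it does not change $\Gamma$. Finally, $\Hom_G(H_{N-1}(X_b),V)$ is the $g$-fixed part of $\cH_b$, which corresponds to $V^g$. This proves (2).
\end{proof}

\subsection{Isolated critical point}
\begin{lemma}\label{lem:isolated}
For general $p\in\cP$, the hypersurface $\{F=0\}$ is singular only at the origin, and $\{F_t=0\}$ is smooth for general $t\in T^g$.
\end{lemma}
\begin{proof}
Put
\begin{align*}
\Lambda&=\{(\tau,y)\in T\times Y\mid\text{the covector }(y,1)\text{ annihilates }I_\tau\},\\
L_p(y)&=\Bigl(-\partial_1p,\dots,-\partial_{n-1}p,\ \sum_jy_j\partial_jp-p\Bigr)\in T.
\end{align*}
A point $(x,y)$ is a singular point of $\{F_t=0\}$ exactly when
\begin{equation}\label{eq:singular}
f(x)=t+L_p(y)\qquad\text{and}\qquad(f(x),y)\in\Lambda.
\end{equation}

Let $\gamma$ be a power of $g$, and let $\Lambda_\gamma=\Lambda\cap(T^\gamma\times Y^\gamma)$. We claim that
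\begin{equation}\label{eq:dimension}
\dim\Lambda_\gamma<\dim T^\gamma.
\end{equation}
The intersection of a stratum with $T^\gamma$ has dimension $\dim I_\tau^\gamma$ at a point $\tau$. The condition $y\in Y^\gamma$ says that the covector $(y,1)$ is supported on the $\chi(\gamma)$-eigenspace of $T$. By Lemma~\ref{lem:eigen}, the covectors with this support which annihilate $I_\tau$ form a space of dimension $\dim T^\gamma-\dim I_\tau^\gamma$. Those with last coordinate $1$ form an affine hyperplane in it, or the empty set. This proves \eqref{eq:dimension}.

Suppose that $y\ne0$ has stabilizer $\langle\gamma\rangle$ in $\langle g\rangle$. By the choice of $\cP$, we can prescribe $\partial_jp(y)$ freely when $\epsilon_j(\gamma)=1$, and $p(y)$ freely when $\chi(\gamma)=1$. In the other cases these numbers vanish. If $\chi(\gamma)\ne1$, all products $y_j\partial_jp(y)$ vanish too. Hence $p\mapsto L_p(y)$ maps $\cP$ linearly onto $T^\gamma$.

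Fix $t\in T^g$. The pairs $(p,y)$ with such a $y$ and with $(t+L_p(y),y)\in\Lambda$ map to $\Lambda_\gamma$, with fibres of dimension $\dim\cP-\dim T^\gamma$. By \eqref{eq:dimension} they form a set of dimension less than $\dim\cP$. So for general $p$ the system \eqref{eq:singular} has no solution with $y\ne0$. Letting $t$ vary in the same count, we see that one general $p$ works both for $t=0$ and for general $t\in T^g$.

For $y=0$ the first equation is $f(x)=t$. If $t=0$, it gives $x=0$. If $t\in T^\circ$, then $I_t=T$ and the second condition fails. A general point of $T^g$ lies in $T^\circ$, since the pair is regular.
\end{proof}
The critical points of $F$ near the origin lie on its zero level. This gives Theorem~\ref{thm:main}(1). We fix such a $p$.

\subsection{Jacobian module}\label{sec:jacobian}
\begin{lemma}\label{lem:upper}
We have $\dim(\Omega_F\otimes V)^W\le n$.
\end{lemma}
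\begin{proof}
Filter $\Omega_F$ by weight. The associated graded $W$-module is a quotient of the polynomial module $\Omega_{F^0}$. It therefore suffices to bound the dimension of $Q=(\Omega_{F^0}\otimes V)^W$. With $\alpha=df_n+\sum_{j<n}y_jdf_j$ we have
\[
Q=M[y]\Big/\Bigl((f_1,\dots,f_{n-1})M[y]+\alpha\wedge(\Omega_V^{n-1}\otimes V)^W[y]\Bigr).
\]

For $j<n$, let $\eta_j$ be obtained from $df'$ by omitting $df_j$, with the sign such that $df_j\wedge\eta_j=df'$. For $\vartheta\in\Theta$ we have
\[
-\alpha\wedge d\vartheta\wedge\eta_j=y_j\,d\vartheta\wedge df'+d\vartheta\wedge df_n\wedge\eta_j.
\]
The last term lies in $M$, and by Lemma~\ref{lem:primitive} every element of $M$ has the form $d\vartheta\wedge df'$. So the image of $M$ in $Q$ is stable under each $y_j$, and $M\to Q$ is surjective.

Its kernel contains $(f_1,\dots,f_{n-1})M$ and the elements
\[
\pm\,\alpha\wedge\theta_k\,df'=\theta_k\,df=\sum_l\theta_k(f_l)\,\omega_l.
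\]
Thus $Q$ is a quotient of the cokernel of $A(0,t_n)$ on $\CC[t_n]^n$. Since $\Delta(0,t_n)=t_n^n$, this cokernel has dimension $n$.
\end{proof}

\begin{lemma}\label{lem:critical}
The rank of $\cH$ is $n$, and $D|_T$ equals $\Delta$ plus terms of weight greater than $nh$.

Moreover, let $t'$ be general and $\lambda$ small. Then $D(\lambda\cdot t',\cdot)$ has $n$ simple roots. Each is the value at an orbit of critical points near which
\begin{equation}\label{eq:normal}
F_b=z^e+w_1^2+\dots+w_{2n-2}^2-\bigl(s-s_0(b')\bigr).
\end{equation}
Here the local coordinates $(z,w)$ depend holomorphically on $b'$. The equation $z=0$ defines a mirror, whose pointwise stabilizer has order $e$ and acts only on $z$.
\end{lemma}
\begin{proof}
Let $\tau$ be a root of $\Delta(t',\cdot)$ and let $f(x)=(t',\tau)$. Then $x$ lies on a single mirror $\{z=0\}$, and $W_x$ is cyclic of some order $e$. Near $x$, the function $\Delta\circ f$ is $z^e$ times a unit. The root is simple, so $(z^e,f')$ are local coordinates on $T$, and $(z,f')$ are local coordinates on $V$. We can write $f_n=\sigma(f',z^e)$, where $\sigma$ has nonzero derivative in its last argument.

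The restriction of
\[
F^0_{(t',0)}=\sigma(f',z^e)+\sum_{j<n}y_j(f_j-t_j)
\]
to $z=0$ has a nondegenerate critical point at $f'=t'$, $y=-\partial\sigma/\partial f'$, with value $\tau$. The derivative in $z^e$ is nonzero there. Both conditions persist under small $W_x$-invariant perturbations. By \eqref{eq:scale} and the Morse lemma with parameters, $F_{(\lambda\cdot t',0)}$ has a critical point of the form \eqref{eq:normal}, with value $\lambda^h(\tau+o(1))$.

The local module $\Omega$ at this point has the basis $z^{k-1}dz\wedge dw$, $1\le k<e$. It contains each nontrivial character of $W_x$ once, and does not contain the trivial one. Since $W_x$ acts on $V$ by reflections, the orbit contributes exactly one to $\mu_V$.

There are $n$ such orbits, so $\mu_V=n$ by Lemma~\ref{lem:upper}. Their critical values are then all the roots of $D(\lambda\cdot t',\cdot)$. Consequently $\lambda^{-nh}D(\lambda\cdot t)\to\Delta(t)$ for $t$ in a dense open subset of $T$. This gives the stated expansion.
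\end{proof}

\subsection{Cycles}\label{sec:cycles}
For $t\in T^\circ$ let $U_t=\{F_t^0\ne0\}\subset V\times Y$. The projection to $V$ maps $U_t$ into $V\setminus O_t$. It induces
\[
\kappa_t\colon H_N(U_t)\longrightarrow H_{2n-1}(V\setminus O_t)=\CC[O_t].
\]
The coefficient $\kappa_t(\delta)_x$ is the winding number of the projected cycle around $x$.

\begin{lemma}\label{lem:leray}
The map $\kappa_t$ is an isomorphism on $V$-isotypic parts. There is a constant $c_n\ne0$ such that, for all $\vartheta\in\Theta$ and $\delta\in H_N(U_t)$,
\begin{equation}\label{eq:leray}
c_n\int_\delta\vartheta(x)\,\frac{df\wedge dy}{(F^0_t)^n}=\sum_{x\in O_t}\kappa_t(\delta)_x\,\vartheta(x).
\end{equation}
\end{lemma}
\begin{proof}
Write $u=f(x)-t$ and consider
\[
\overline U_t=\Bigl\{(x,[\xi])\in V\times\PP^{n-1}\ \Big|\ \sum_j\xi_ju_j\ne0\Bigr\}.
\]
It is a bundle of affine spaces over $V\setminus O_t$. The substitution $\xi=(y,1)$ identifies $U_t$ with the complement of the smooth divisor $Z=\{\xi_n=0\}$. This divisor is a bundle of affine spaces over $V\setminus C_{t'}$. In the Gysin sequence
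\[
H_{N-1}(Z)\longrightarrow H_N(U_t)\xrightarrow{\ \kappa_t\ }H_N(\overline U_t)\longrightarrow H_{N-2}(Z),
\]
the outer terms are $H^1_c(C_{t'})$ and $H^2_c(C_{t'})$ by Alexander duality. The first claim now follows from Lemma~\ref{lem:lines}(3).

Up to sign, the integrand in \eqref{eq:leray} is the restriction of
\[
\vartheta(x)\,\frac{du_1\wedge\dots\wedge du_n\wedge\sum_j(-1)^{j-1}\xi_j\,d\xi_1\wedge\dots\wedge\widehat{d\xi_j}\wedge\dots\wedge d\xi_n}{(\sum_j\xi_ju_j)^n}.
\]
This form is holomorphic of top degree on $\overline U_t$, so the integral depends only on $\kappa_t(\delta)$.

Near $x\in O_t$ the $u_j$ are local coordinates. The corresponding generator of $H_N(\overline U_t)$ is the section $\xi=\bar u$ over a small sphere. By the Cauchy--Fantappi\`e formula of Leray \cite{Le59}, the integral over it is $\pm(2\pi\sqrt{-1})^n\vartheta(x)/(n-1)!$, with a sign depending only on $n$.
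\end{proof}

For $\vartheta\in\Theta$ and $b\notin\Sigma_V$ define $\Pi_b^\vartheta\in\cH_b$ by
\[
\Pi^\vartheta_b(\delta)=c_n\int_\delta\vartheta(x)\,\frac{df\wedge dy}{F_b^{\,n}},\qquad\delta\in H_N(\BB\setminus X_b).
\]
By Proposition~\ref{prop:extend} it depends holomorphically on $b$.

\begin{lemma}\label{lem:transfer}
There are isomorphisms $\iota_{t,\lambda}$ with the properties {\rm(a)--(c)} of Proposition~\ref{prop:compare}. For homogeneous $\vartheta\in\Theta$ they satisfy
\begin{equation}\label{eq:limit}
\lambda^{-\deg\vartheta}\,\iota_{t,\lambda}\bigl(\Pi^\vartheta_{\lambda\cdot t}\bigr)\longrightarrow\vartheta|_{O_t}\qquad(\lambda\to0).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:critical}, we have $\lambda\cdot t\notin\Sigma_V$ for small $\lambda$, uniformly for $t$ in a compact subset of $T^\circ$. By \eqref{eq:scale}, scaling by a small $\lambda$ carries any given chain in $U_t$ into $\BB\setminus X_{\lambda\cdot t}$.

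Choose cycles representing a basis of the finite-dimensional space $H_N(U_t)$. Scaling them defines
\[
j_{t,\lambda}\colon H_N(U_t)\longrightarrow H_N(\BB\setminus X_{\lambda\cdot t}).
\]
Any finite set of homologies between cycles of $U_t$ survives the scaling when $\lambda$ is small. In particular $j_{t,\lambda}$ is $W$-equivariant for small $\lambda$, and $G$-equivariant if $t\in T^g$. By Lemma~\ref{lem:leray} we may define $\iota_{t,\lambda}$ by
\[
\iota_{t,\lambda}(\psi)\circ\kappa_t=\psi\circ j_{t,\lambda}.
\]

The form $df\wedge dy$ has weight $nh$. So \eqref{eq:limit} follows from \eqref{eq:scale} and \eqref{eq:leray}. The restrictions $\theta_k|_{O_t}$ form a basis of $\cL_t$, because $\Delta(t)\ne0$. Hence $\iota_{t,\lambda}$ is surjective for small $\lambda$. Both spaces have dimension $n$, so it is an isomorphism.

Property (a) holds because the scaled cycles vary continuously with $\lambda$. Property (c) holds because $j_{t,\lambda}$ and $\kappa_t$ are equivariant.

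For (b), cut the path into finitely many short arcs. On each arc choose cycles which lie in $U_t$ for all $t$ on the arc, and which represent a basis of the $V$-isotypic part. Their winding numbers around the moving points of $O_t$ are constant along the arc. Their scaled copies give flat families by Proposition~\ref{prop:extend}. At the end points of the arcs the chosen bases are related by finitely many homologies, and these survive for small $\lambda$. This proves (b).
\end{proof}
The proof of Proposition~\ref{prop:compare} is now complete.

\subsection{Period map}\label{sec:period}
We follow the pattern of Looijenga's period map for simple singularities \cite{Lo75}. Identify one fibre $\cH_{\lambda\cdot t}$ with $V$ as above, so that the monodromy group is $W$. Take $\vartheta(x)=x$ and transport $\Pi_b^\vartheta$ to this fibre. The result is a multivalued holomorphic map $\Pi\colon B\setminus\Sigma_V\to V$ whose branches differ by elements of $W$. Thus $\phi=f\circ\Pi$ is single-valued.

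\begin{lemma}\label{lem:bounded}
The map $\phi$ extends holomorphically to $B$, and $\Delta\circ\phi$ vanishes on $\Sigma_V$.
\end{lemma}
\begin{proof}
Let $b_1$ be one of the $n$ points of $\Sigma_V$ over $\lambda\cdot t'$ described in Lemma~\ref{lem:critical}. Consider the sequence \eqref{eq:sp} at $b_1$. Only the orbit of singular points \eqref{eq:normal} contributes to the $V$-isotypic part of its last term. These points have type $A_{e-1}$ in an odd number of variables, so their intersection forms are nondegenerate. For $b\notin\Sigma$ near $b_1$, the $V$-isotypic part of $H_N(\BB\setminus X_b)$ therefore lies in the span of two kinds of cycles: those of $\BB\setminus X_{b_1}$, and tubes around the cycles vanishing at this orbit.

The periods over cycles of the first kind are holomorphic near $b_1$. The period over the tube around a vanishing cycle $\delta$ is a constant multiple of
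\begin{equation}\label{eq:derivative}
\partial_s^{\,n-1}\int_\delta\frac{x\,df\wedge dy}{dF_b}.
\end{equation}
In the coordinates \eqref{eq:normal} the form $df\wedge dy$ is divisible by $z^{e-1}$. So the numerator is a series of terms $z^{k-1}w^m\,dz\wedge dw$ with $k\ge e$. By homogeneity, such a term contributes to the integral a multiple of
\[
(s-s_0)^{k/e+|m|/2+n-2}.
\]
All these exponents are at least $n-1$. Hence \eqref{eq:derivative} is bounded. It follows that $\Pi$ is bounded near $b_1$, and $\phi$ extends there.

The local monodromy at $b_1$ is a nontrivial reflection by Proposition~\ref{prop:compare}(b). A bounded branch of $\Pi$ with finite monodromy has limits along $\Sigma_V$, and these limits are fixed by the reflection. Therefore $\Delta\circ\phi$ vanishes on $\Sigma_V$ near $b_1$.

Every irreducible component of $\Sigma_V$ maps onto $B'$, so it contains one of the points $b_1$. By Thullen's theorem, a holomorphic function which extends across a nonempty open part of each irreducible component of a hypersurface extends across the whole hypersurface. So $\phi$ extends to $B$. The vanishing follows from the identity theorem.
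\end{proof}

\begin{lemma}\label{lem:submersion}
The map $\phi$ is a submersion at the origin, with $\phi(0)=0$. The quotient $(\Delta\circ\phi)/D$ is a unit there.
\end{lemma}
\begin{proof}
Let $t\in T^\circ$. By (a), (b) and \eqref{eq:limit}, a branch of $\Pi(\lambda\cdot t)$ equals $\lambda(x+o(1))$ for some $x\in O_t$. Hence
\[
\phi_j|_T=t_j+(\text{terms of weight greater than }d_j).
\]
In particular $\phi(0)=0$, and the differential of $\phi|_T$ at the origin is triangular with ones on the diagonal.

The polynomial $D$ is reduced by Lemma~\ref{lem:critical}. It therefore divides $\Delta\circ\phi$ by Lemma~\ref{lem:bounded}. On the $s$-axis both functions vanish to order exactly $n$, so the quotient is a unit.
\end{proof}

After shrinking $B$, the map $\Pi$ takes values in $V^\reg$. Its branches identify the monodromy covering of $\cH$ with the pull-back of $V^\reg\to T^\circ$ under $\phi$. Hence $\cH\cong\phi^*\cL$, and Theorem~\ref{thm:main}(3) is proved.

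\section{The full discriminant}\label{sec:full}
In the examples of \cite{A72,A78,Go99} the whole pair $(B,\Sigma)$ is the orbit space of the monodromy group together with its discriminant. We show that, in rank at least three, invariant functions give no further groups with this property.

\begin{theorem}\label{thm:full}
Let $W$ be an irreducible finite complex reflection group of rank $n\ge3$. The following conditions are equivalent.
\begin{enumerate}
\item There is a germ $F$ with an isolated critical point, invariant under a finite group $G$, whose miniversal deformation satisfies $(B,\Sigma)\cong(T,\{\Delta=0\})$ as germs at the origin.
\item The group $W$ is a Weyl group, or one of $G(m,1,n)$, $G_{25}$, $G_{26}$, $G_{32}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The groups in (2) are realized in \cite{A72,A78,Go99}. Assume (1).

The hypersurface $\Sigma$ is the zero set of the characteristic polynomial of $F_{b'}$ on the invariant part of its Jacobian algebra. This polynomial has degree $\dim B=n$. By Zariski's lemma, $\pi_1(T^\circ)$ is generated by at most $n$ meridians. So $W$ is well-generated.

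If (2) fails, $W$ is thus one of
\begin{equation}\label{eq:remaining}
G(m,m,n)\ (m\ge3),\quad H_3,\ H_4,\ G_{24},\ G_{27},\ G_{29},\ G_{33},\ G_{34}.
\end{equation}
Each of these groups is transitive on its mirrors, so $\Sigma$ is irreducible.

Let $Z$ be the fixed subspace of $G$. By invariance, a critical point of $F_b|_Z$ is a critical point of $F_b$. Hence $F|_Z$ has an isolated critical point. Restriction gives a surjection $\Jac(F)^G\to\Jac(F|_Z)$, so $F_b|_Z$ is a versal deformation in the ordinary sense. Its discriminant is a hypersurface contained in $\Sigma$, and is therefore equal to $\Sigma$. We have $Z\ne0$, since otherwise $\Sigma$ would be smooth.

Recall the local structure of an ordinary versal discriminant \cite{Lo84}. At each point it is the union of the pull-backs of the discriminants of the singular points of the fibre, with independent parameters. Its multiplicity is the sum of their Milnor numbers. This has two consequences.
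\begin{itemize}
\item At a point of multiplicity two, the fibre has type $2A_1$ or $A_2$. The discriminant is a node or an ordinary cusp, times a smooth germ.
\item At a point of multiplicity three, the fibre has type $3A_1$, $A_1+A_2$ or $A_3$. The closure of the locus of ordinary cusps has at most one local branch.
\end{itemize}

On the other hand, the germ of $\{\Delta=0\}$ at $f(x)$ is the discriminant of $W_x$ times a smooth germ. The groups $G(3,3,n)$, $G_{33}$ and $G_{34}$ have a stabilizer of type $G(3,3,3)$. All other groups in \eqref{eq:remaining} have a stabilizer of type $I_2(k)$ with $k\ge4$ \cite[Section~6.4 and Appendix~C]{OT}.

The discriminant of $I_2(k)$ is $\{u^2=v^k\}$, which contradicts the first statement. The discriminant of $G(3,3,3)$ has multiplicity three. This group has four orbits of lines with stabilizer of type $A_2$. They are represented by $(1,0,0)$ and by the vectors $(1,1,\zeta)$ with $\zeta^3=1$. Its locus of cusps thus has four branches, which contradicts the second statement.
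\end{proof}

Each of the groups \eqref{eq:remaining} is nevertheless the equivariant monodromy group of an invariant function, by Theorem~\ref{thm:main}. Its discriminant appears there, up to a smooth factor, as the component $\Sigma_V$ of $\Sigma$.

\end{document}
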